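# Test Error of Random Features Regression from a Reweighted Training Loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short proof of the theorem of Latourelle-Vigeant and Paquette on the test error of random features ridge regression with fixed training and test data. We add the test points to the training set with weight $t$, so that the test error is the derivative of the optimal loss at $t=0$. The optimal loss is a quadratic form in one ordinary resolvent, and we derive its deterministic equivalent directly from Gaussian concentration. Differentiating this equivalent proves the theorem. The argument needs no centering assumption and gives the rate $n^{-1/2+\varepsilon}$.

## 1. Introduction

The random features model [15] is a two-layer network in which only the output layer is trained. When the width is proportional to the number of samples, the randomness of the first layer has a non-vanishing effect on prediction. Louart, Liao and Couillet [12] computed the asymptotic training error for deterministic data and conjectured a formula for the test error. Latourelle-Vigeant and Paquette [9, Theorem 2.3] proved this formula for centered feature matrices whose norms are bounded in expectation.

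The test error is harder than the training error because it contains two resolvents, separated by test features that are correlated with both. In [9], this product is extracted from the squared inverse of a $4\times4$ block linearization. The analysis rests on a theory of existence, regularization and stability for a matrix Dyson equation, followed by analytic continuation to the origin.

### 1.1. Main Contributions

We prove [9, Theorem 2.3] without estimating any product of random resolvents. The proof has three steps.

1. The test error is the derivative at $t=0$ of the optimal ridge loss when the test points are given weight $t$.
2. For each $t\in[0,1]$, this loss is close to the optimal loss of a ridge problem with a deterministic design and an effective ridge $\kappa_t$.
3. Both losses have bounded derivatives in $t$, so their slopes at $t=0$ are close.

The only equation to solve is scalar and monotone. The only probabilistic result we quote is Gaussian concentration for Lipschitz functions.

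### 1.2. Notation

We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, and $\preceq$ for the semidefinite order. Lipschitz constants of maps between matrices refer to $\|\cdot\|_F$ unless stated otherwise. The notation $d\asymp n$ means that $d/n$ stays bounded away from $0$ and $\infty$. Constants $C$, and those implicit in $O(\cdot)$, depend only on the ridge parameter and the bounds in the hypotheses. Constants $C_k$ may also depend on $k$.

### 1.3. Organization

Section 2 states the results and Section 3 discusses earlier work. Sections 4 and 5 contain the whole proof of the test error theorem, and Section 6 concludes. Appendix A records a standard norm bound. Appendix B gives short proofs of the two general Dyson equation theorems of [9]. Neither appendix is used in Sections 4 and 5.

## 2. Main Results

We first state a resolvent estimate and then the theorem on the test error. Throughout, $\delta>0$ is fixed. For a matrix $F$, a vector $u$ and $\kappa>0$, the optimal ridge loss is

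$$
\begin{aligned}
V_\kappa(F,u)&:=\min_w\big\{\|u-Fw\|^2+\kappa\|w\|^2\big\}\\
&=\kappa\,u^\top(FF^\top+\kappa I)^{-1}u
=\|u\|^2-u^\top F(F^\top F+\kappa I)^{-1}F^\top u .
\end{aligned}\tag{2.1}
$$

The minimizer is $w=F^\top(FF^\top+\kappa I)^{-1}u$.

### 2.1. Anisotropic Global Law

For an integer $d\ge2$, a matrix $\Sigma\succeq0$ and $\theta\ge0$, define

$$
h_\Sigma(\theta):=\theta+\frac1d\operatorname{tr}\big(I-\delta(\theta\Sigma+\delta I)^{-1}\big).\tag{2.2}
$$

We have $h_\Sigma(0)=0$ and $h_\Sigma'\ge1$. Hence $h_\Sigma(\theta)=1$ has a unique non-negative solution, and it lies in $(0,1]$.

**Proposition 2.1.** *Let $B\in\mathbb R^{N\times d}$ have i.i.d. columns and be a $\lambda d^{-1/2}$-Lipschitz function of a standard Gaussian vector. Suppose that $\|\mathbb EB\|\le\lambda$ and $N\le\lambda d$. Let $\Sigma=\mathbb E[BB^\top]$ and let $\theta$ solve $h_\Sigma(\theta)=1$. Then $\|\Sigma\|\le C$ and, for each $u\in\mathbb R^N$, with probability at least $1-2d^{-2}$,*

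$$
\big|V_\delta(B,u)-\delta\,u^\top(\theta\Sigma+\delta I)^{-1}u\big|\le C\|u\|^2\sqrt{\frac{\log d}{d}} .
$$

*Here $C$ depends only on $\lambda$ and $\delta$.*

Estimates of this kind are known (see Section 3.1). We give a full proof in Section 4.

### 2.2. Empirical Test Error of Random Features Ridge Regression

Let $X\in\mathbb R^{n_{\rm train}\times n_0}$ and $\hat X\in\mathbb R^{n_{\rm test}\times n_0}$ be deterministic data matrices, with deterministic label vectors $y$ and $\hat y$. Let $Z\in\mathbb R^{n_0\times d}$ have independent standard normal entries. Let $\sigma,\varphi:\mathbb R\to\mathbb R$ have Lipschitz constants $\lambda_\sigma,\lambda_\varphi$ and act entrywise. Set

$$
A=n^{-1/2}\sigma(X\varphi(Z)),\qquad \hat A=n^{-1/2}\sigma(\hat X\varphi(Z)).
$$

The ridge estimator and its test error are

$$
w_{\rm ridge}=A^\top(AA^\top+\delta I)^{-1}y,\qquad E_{\rm test}=\|\hat y-\hat Aw_{\rm ridge}\|^2 .
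$$

With $a$ and $\hat a$ the first columns of $A$ and $\hat A$, put

$$
K_{AA^\top}=\mathbb E[aa^\top],\qquad K_{\hat AA^\top}=K_{A\hat A^\top}^\top=\mathbb E[\hat aa^\top],\qquad K_{\hat A\hat A^\top}=\mathbb E[\hat a\hat a^\top].
$$

**Theorem 2.2.** *Suppose that $n_{\rm train},n_{\rm test},n_0,d\asymp n$, and that $\lambda_\sigma$, $\lambda_\varphi$, $\|X\|$, $\|\hat X\|$, $\|y\|$, $\|\hat y\|$, $\mathbb E\|A\|$ and $\mathbb E\|\hat A\|$ are bounded in $n$. There is a unique $\alpha\le0$ such that*

$$
\alpha=-\big(1+\operatorname{tr}(K_{AA^\top}M)\big)^{-1},\qquad M:=(\delta I-d\alpha K_{AA^\top})^{-1}.\tag{2.3}
$$

*Define*

$$
\beta=\frac{\alpha^2\operatorname{tr}\big(K_{\hat A\hat A^\top}+d\alpha K_{\hat AA^\top}M(I+\delta M)K_{A\hat A^\top}\big)}{1-\big\|\sqrt d\,\alpha K_{AA^\top}^{1/2}MK_{AA^\top}^{1/2}\big\|_F^2}
$$

*and*

$$
\bar E=d\beta\,\|K_{AA^\top}^{1/2}My\|^2+\|d\alpha K_{\hat AA^\top}My+\hat y\|^2 .
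$$

*The denominator of $\beta$ is at least $1/C$, we have $\beta\ge0$, and $E_{\rm test}-\bar E\to0$ almost surely. Moreover, $n^{1/2-\varepsilon}(E_{\rm test}-\bar E)\to0$ almost surely for every $\varepsilon>0$.*

#### 2.2.1. Boundedness Assumptions

Theorem 2.3 of [9] is the case $\mathbb EA=\mathbb E\hat A=0$ of Theorem 2.2, without the rate. In that case the bounds on $\mathbb E\|A\|$ and $\mathbb E\|\hat A\|$ follow from the other hypotheses, by Lemma A.1. The rate is the one predicted in [12, Conjecture 1].

#### 2.2.2. The Variance Term

The proof identifies $\beta/\alpha^2$ with $\kappa_0'$, the rate at which the effective ridge grows when the test points enter the training loss. The first term of $\bar E$ is the cost of this extra regularization. The second is the test error of kernel ridge regression with ridge $\kappa_0=-\delta/\alpha$.

## 3. Related Work

### 3.1. Resolvents of Random Features Matrices

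Deterministic equivalents for $(BB^\top+\delta I)^{-1}$ under concentration hypotheses are proved in [12, Theorem 1], [11] and [2]. The proof of Proposition 2.1 follows their leave-one-out scheme, and we claim no novelty for it. The Lipschitz property of the resolvent appears in [2, Section 4], as does the identification of the Sherman–Morrison factor with a diagonal entry of the co-resolvent. Using these two facts together lets us do without a Hanson–Wright inequality. The effective ridge was studied in [8] for Gaussian features and in [2] beyond that case.

### 3.2. Training and Test Error of Random Features

The heuristic derivation in [12] works directly with products of resolvents. Liao, Couillet and Mahoney [10] obtained the corresponding test error formula for random Fourier features by leave-one-out methods. The only earlier proof we know in the generality considered here is that of [9].

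Differentiating in an auxiliary parameter is an established technique. It is observed in [12] that the training error is a derivative in the ridge parameter. Perturbed resolvents and log-determinants are used in [5, 13], and [9] differentiates in a regularization parameter. Closest to our argument, Hu and Lu [7] and Montanari and Saeed [14] perturb the training objective to pass from universality of the training error to universality of the population test error.

Our contribution is the choice of perturbation, namely the empirical test loss itself. It only appends rows to the feature matrix. The columns therefore remain i.i.d., and the correlation between training and test features needs no separate treatment.

## 4. Proof of the Global Anisotropic Law

This section proves Proposition 2.1.

### 4.1. Concentration

We use the Gaussian concentration inequality [1, Theorem 5.6]. If $f$ is a real $\rho$-Lipschitz function of a standard Gaussian vector, then

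$$
\mathbb P(|f-\mathbb Ef|>s)\le2e^{-s^2/(2\rho^2)}\quad(s>0),\qquad\text{and hence}\qquad\|f-\mathbb Ef\|_{L^3}\le C\rho.\tag{4.1}
$$

The minimizer in (2.1) depends smoothly on the parameters of the problem, and the gradient in $w$ vanishes there. We may therefore differentiate the minimum in any parameter with $w$ held fixed at the minimizer. We call this the *envelope rule*.

**Lemma 4.1.** *The map $F\mapsto V_\delta(F,u)$ is $\delta^{-1/2}\|u\|^2$-Lipschitz.*

*Proof.* Let $w$ be the minimizer and $r=u-Fw$. By the envelope rule, the gradient in $F$ is $-2rw^\top$. Its Frobenius norm is

$$
2\|r\|\|w\|\le\delta^{-1/2}\big(\|r\|^2+\delta\|w\|^2\big)=\delta^{-1/2}V_\delta(F,u)\le\delta^{-1/2}\|u\|^2 .\qquad\square
$$

Let $b$ be the first column of $B$. The columns have the same mean, so $\|\mathbb Eb\|=d^{-1/2}\|\mathbb EB\|\le\lambda d^{-1/2}$. By (4.1),

$$
\|v^\top b\|_{L^3}\le Cd^{-1/2}\|v\|\qquad\text{for every }v\in\mathbb R^N.\tag{4.2}
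$$

Since $\Sigma=d\,\mathbb E[bb^\top]$, this gives $\|\Sigma\|\le C$.

### 4.2. Perturbation

Let $R=(BB^\top+\delta I)^{-1}$ and $R_-=(BB^\top-bb^\top+\delta I)^{-1}$. Both have norm at most $\delta^{-1}$, and $R_-$ is independent of $b$. With $\xi=(1+b^\top R_-b)^{-1}\in(0,1]$, the Sherman–Morrison formula gives

$$
Rb=\xi R_-b,\qquad R_--R=\xi R_-bb^\top R_- .\tag{4.3}
$$

The scalar $\xi$ is itself an optimal ridge loss. Indeed, (4.3) and the last expression in (2.1) show that

$$
\xi=1-b^\top Rb=V_\delta(B^\top,e_1).\tag{4.4}
$$

Put $\theta_*=\mathbb E\xi$. By Lemma 4.1 and (4.1), $\|\xi-\theta_*\|_{L^3}\le Cd^{-1/2}$.

The columns of $B$ are exchangeable, so

$$
I-\delta\,\mathbb ER=\mathbb E[RBB^\top]=d\,\mathbb E[\xi R_-bb^\top]
=\theta_*\,\mathbb E[R_-]\,\Sigma+d\,\mathbb E[(\xi-\theta_*)R_-bb^\top].
$$

To bound the last term, take unit vectors $v_1,v_2$. Hölder's inequality and (4.2), applied conditionally on $R_-$ in the middle factor, give

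$$
d\,\big|\mathbb E[(\xi-\theta_*)\,v_1^\top R_-b\;b^\top v_2]\big|
\le d\,\|\xi-\theta_*\|_{L^3}\|v_1^\top R_-b\|_{L^3}\|b^\top v_2\|_{L^3}\le Cd^{-1/2}.
$$

By (4.3), we also have $0\preceq\mathbb E[R_--R]\preceq d^{-1}\mathbb E[R_-\Sigma R_-]\preceq Cd^{-1}I$. It follows that $\|I-\mathbb E[R](\theta_*\Sigma+\delta I)\|\le Cd^{-1/2}$, and therefore

$$
\big\|\mathbb ER-(\theta_*\Sigma+\delta I)^{-1}\big\|\le Cd^{-1/2}.\tag{4.5}
$$

### 4.3. Stability

By (4.4) and exchangeability,

$$
1-\theta_*=\mathbb E[b^\top Rb]=d^{-1}\operatorname{tr}(I-\delta\,\mathbb ER).
$$

Inserting (4.5) and using $N\le\lambda d$, we obtain $h_\Sigma(\theta_*)=1+O(d^{-1/2})$. Since $h_\Sigma'\ge1$, this forces $|\theta_*-\theta|\le Cd^{-1/2}$. The map $s\mapsto(s\Sigma+\delta I)^{-1}$ has derivative of norm at most $\delta^{-2}\|\Sigma\|$ for $s\ge0$. Hence (4.5) also holds with $\theta$ in place of $\theta_*$.

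Finally, by Lemma 4.1 and (4.1), $V_\delta(B,u)$ lies within $C\|u\|^2\sqrt{(\log d)/d}$ of its mean $\delta u^\top\mathbb E[R]u$ with probability at least $1-2d^{-2}$. This proves Proposition 2.1. $\square$

## 5. Proof of Asymptotic Equivalence for Random Features

This section proves Theorem 2.2. For $t\in[0,1]$, set

$$
B_t=\begin{bmatrix}A\\ \sqrt t\,\hat A\end{bmatrix},\qquad u_t=\begin{bmatrix}y\\ \sqrt t\,\hat y\end{bmatrix},
$$

and define

$$
\Phi(t):=V_\delta(B_t,u_t)=\min_w\big\{\|y-Aw\|^2+t\|\hat y-\hat Aw\|^2+\delta\|w\|^2\big\}.
$$

Derivatives at $t=0$ are taken from the right. The envelope rule gives

$$
\Phi'(0)=E_{\rm test}.\tag{5.1}
$$

### 5.1. Deterministic Equivalent for the Weighted Loss

The matrix $B_t$ has i.i.d. columns. As a function of $Z$, it is Lipschitz with constant $n^{-1/2}\lambda_\sigma\lambda_\varphi(\|X\|+\|\hat X\|)$. Also, $\|\mathbb EB_t\|\le\mathbb E\|A\|+\mathbb E\|\hat A\|$. Thus Proposition 2.1 applies to $B_t$, with constants independent of $t$ and $n$.

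Let $S$ consist of the first $n_{\rm train}$ rows of $(\mathbb E[B_1B_1^\top])^{1/2}$, and let $\hat S$ consist of the remaining rows. Then $\|S\|,\|\hat S\|\le C$ and

$$
SS^\top=dK_{AA^\top},\qquad \hat SS^\top=dK_{\hat AA^\top},\qquad \hat S\hat S^\top=dK_{\hat A\hat A^\top}.\tag{5.2}
$$

The square matrix $S_t=\begin{bmatrix}S\\ \sqrt t\,\hat S\end{bmatrix}$ satisfies $S_tS_t^\top=\mathbb E[B_tB_t^\top]$. Write $h(\theta,t)=h_{S_tS_t^\top}(\theta)$, let $\theta_t$ solve $h(\theta_t,t)=1$, and put $\kappa_t=\delta/\theta_t\ge\delta$. By (2.1), the deterministic quantity in Proposition 2.1 equals

$$
\Psi(t):=V_{\kappa_t}(S_t,u_t)=\min_v\big\{\|y-Sv\|^2+t\|\hat y-\hat Sv\|^2+\kappa_t\|v\|^2\big\}.
$$

Therefore, for each $t\in[0,1]$, with probability at least $1-2d^{-2}$,

$$
|\Phi(t)-\Psi(t)|\le C\epsilon_n,\qquad \epsilon_n:=\sqrt{(\log n)/n}.\tag{5.3}
$$

### 5.2. Derivatives in the Test Weight

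**Lemma 5.1.** *We have $\theta_t\ge1/C$ and $|\Psi^{(k)}|\le C_k$ on $[0,1]$ for every $k$. Outside an event of probability at most $4e^{-n/C}$, we also have $|\Phi^{(k)}|\le C_k$ on $[0,1]$ for every $k$.*

*Proof.* The matrices $S_tS_t^\top$ and $S_t^\top S_t$ have the same eigenvalues, so

$$
h(\theta,t)=\theta+\frac1d\operatorname{tr}(I-\delta G),\qquad G:=\big(\theta S^\top S+\theta t\,\hat S^\top\hat S+\delta I\big)^{-1}.\tag{5.4}
$$

On $[0,1]^2$ we have $\|G\|\le\delta^{-1}$, and $G$ has size $O(d)$. By the rule $\partial(P^{-1})=-P^{-1}(\partial P)P^{-1}$, the partial derivatives of $h$ of order $k$ are bounded there by $C_k$. In particular,

$$
1=h(\theta_t,t)-h(0,t)\le C\theta_t .
$$

Since $\partial_\theta h\ge1$, the implicit function theorem shows that $\theta_t$ is smooth, with $\theta_t'=-\partial_th/\partial_\theta h$. Differentiating this identity repeatedly bounds each derivative of $\theta_t$, and hence each derivative of $\kappa_t$.

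Now express $\Psi$ by the last formula in (2.1). The quantities

$$
\|u_t\|^2=\|y\|^2+t\|\hat y\|^2,\qquad S_t^\top u_t=S^\top y+t\hat S^\top\hat y,\qquad S_t^\top S_t=S^\top S+t\hat S^\top\hat S
$$

are affine in $t$ with bounded coefficients, and $\|(S_t^\top S_t+\kappa_tI)^{-1}\|\le\delta^{-1}$. Hence $|\Psi^{(k)}|\le C_k$.

The same argument applies to $\Phi$ on the event that $\|A\|\le\mathbb E\|A\|+1$ and $\|\hat A\|\le\mathbb E\|\hat A\|+1$. Both norms are $Cn^{-1/2}$-Lipschitz functions of $Z$, so (4.1) gives the stated probability. $\square$

**Lemma 5.2.** *Equation (2.3) has the unique non-positive solution $\alpha=-\theta_0$. The denominator of $\beta$ is at least $\theta_0$, we have $\beta\ge0$, and $\Psi'(0)=\bar E$.*

*Proof.* Abbreviate $K=K_{AA^\top}$. For $\theta\ge0$, we have

$$
h(\theta,0)=\theta\big(1+\operatorname{tr}K(\delta I+d\theta K)^{-1}\big).
$$

So for $\alpha\le0$, equation (2.3) is equivalent to $h(-\alpha,0)=1$. This proves the first claim. From now on $\theta=\theta_0$, so that $M=(\theta SS^\top+\delta I)^{-1}$.

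The minimizer defining $\Psi(0)$ is $v_0=\theta S^\top My$. By the envelope rule and (5.2),

$$
\begin{aligned}
\Psi'(0)&=\|\hat y-\hat Sv_0\|^2+\kappa_0'\|v_0\|^2\\
&=\|\hat y+d\alpha K_{\hat AA^\top}My\|^2+d\alpha^2\kappa_0'\,\|K^{1/2}My\|^2 .
\end{aligned}
$$

It remains to show that $\beta=\alpha^2\kappa_0'$. With all partial derivatives evaluated at $(\theta_0,0)$,

$$
\kappa_0'=-\frac{\delta\theta_0'}{\theta^2}=\frac{\delta\theta^{-1}\,\partial_th}{\theta\,\partial_\theta h}.\tag{5.5}
$$

For the denominator, use $\delta M=I-d\theta KM$ and $\theta(1+\operatorname{tr}KM)=1$ to get

$$
\theta\,\partial_\theta h=\theta+\theta\operatorname{tr}(KM\,\delta M)=1-d\theta^2\operatorname{tr}(KMKM).
$$

This is the denominator of $\beta$. It is at least $\theta$ because $\partial_\theta h\ge1$.

For the numerator, note that $\delta G=I-\theta S^\top MS$ at $t=0$. Squaring and using $\theta SS^\top M=I-\delta M$ gives

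$$
(\delta G)^2=I-\theta S^\top M(I+\delta M)S .
$$

Hence, by (5.4) and (5.2),

$$
\delta\theta^{-1}\partial_th=\frac1d\operatorname{tr}\big(\hat S(\delta G)^2\hat S^\top\big)
=\operatorname{tr}\big(K_{\hat A\hat A^\top}+d\alpha K_{\hat AA^\top}M(I+\delta M)K_{A\hat A^\top}\big).
$$

The middle expression is non-negative. Substituting into (5.5) yields $\alpha^2\kappa_0'=\beta\ge0$. $\square$

### 5.3. Comparison of the Slopes

*Proof of Theorem 2.2.* The claims about $\alpha$ and $\beta$ follow from Lemmas 5.1 and 5.2. Let $D=\Phi-\Psi$. By (5.1) and Lemma 5.2,

$$
D'(0)=E_{\rm test}-\bar E .
$$

Take $t=\epsilon_n^{1/2}$. Taylor's formula, Lemma 5.1 and (5.3) at the two points $0$ and $t$ give

$$
|D'(0)|\le\frac{|D(t)|+|D(0)|}{t}+Ct\le C\epsilon_n^{1/2}
$$

outside an event of probability at most $4d^{-2}+4e^{-n/C}$. These probabilities are summable in $n$. By the Borel–Cantelli lemma, $E_{\rm test}-\bar E\to0$ almost surely.

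The rate follows by using more points. Fix $k\ge1$, let $t=\epsilon_n^{1/(k+1)}$, and let $p$ be the Taylor polynomial of degree $k$ of $s\mapsto D(st)$ at $0$. By Lemma 5.1 and (5.3), almost surely for all large $n$,

$$
|p(j)|\le C_k(\epsilon_n+t^{k+1})=2C_k\epsilon_n,\qquad j=0,1,\dots,k .
$$

By Lagrange interpolation, $p'(0)=tD'(0)$ is a linear combination of these $k+1$ values, with coefficients depending only on $k$. Thus $|D'(0)|\le C_k\epsilon_n^{k/(k+1)}$. Taking $k$ large completes the proof. $\square$

## 6. Concluding Remarks

The test error formula follows from the first-order resolvent law, applied to the training and test features together. The Gaussian design enters only through (4.1), so the proof also covers other feature matrices with i.i.d. columns that satisfy this inequality at the same scale.

We have not treated features whose mean matrix has diverging norm, such as typical uncentered ReLU features. That case is included in [12, Conjecture 1] and is also outside the scope of [9].

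## Appendix A. A Preliminary Result

**Lemma A.1.** *Let $Y\in\mathbb C^{p\times q}$ be a function of a standard Gaussian vector that is $\rho$-Lipschitz for the spectral norm. Then $\mathbb E\|Y-\mathbb EY\|\le C\rho\sqrt{p+q}$, with $C$ absolute.*

*Proof.* Take $1/4$-nets of the two complex unit spheres, with at most $9^{2p}$ and $9^{2q}$ points. Then $\|Y-\mathbb EY\|\le2\max|u^*(Y-\mathbb EY)v|$, the maximum being over the nets. Apply (4.1) to the real and imaginary parts, take a union bound, and integrate the tail. $\square$

## Appendix B. The Dyson Equation for Correlated Linearizations

For completeness, we also give short proofs of Theorems 2.1 and 2.2 of [9]. The notation is local to this appendix. We write $\mathbb H$ for the upper half-plane and $\Im M=(M-M^*)/2i$.

Let $L$ be a real symmetric random $\ell\times\ell$ matrix in $2\times2$ block form, with upper-left block of size $n$. Write $B=L_{2,1}$ and $Q=L_{2,2}$, and assume that $Q$ and $\mathbb EQ$ are invertible. Put $\Lambda=\operatorname{diag}(I_n,0)$.

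Let $\mathcal S$ be a positivity-preserving linear map on $\mathbb C^{\ell\times\ell}$. Assume that all blocks of $\mathcal S(M)$ other than the upper-left one depend only on $M_{1,1}$, and that

$$
\mathcal S_{2,2}(M)=\mathbb E[(B-\mathbb EB)M_{1,1}(B-\mathbb EB)^\top].
$$

Consider the equation

$$
(\mathbb EL-\mathcal S(M)-\Theta)M=I.\tag{B.1}
$$

As in [9], we start from [6, Theorem 2.1]. If $\Im\Theta\succ0$, then (B.1) has a unique solution $\mathbf M(\Theta)$ with positive definite imaginary part, and $\|\mathbf M(\Theta)\|\le\|(\Im\Theta)^{-1}\|$. This solution is the limit of the iteration $M\mapsto(\mathbb EL-\mathcal S(M)-\Theta)^{-1}$ started at $iI$. The iterates obey the same norm bound, so $\mathbf M$ is holomorphic by Vitali's theorem.

### B.1. Existence and Uniqueness

**Theorem B.1.** *There is a unique holomorphic function $M$ on $\mathbb H$, with $\Im M\succeq0$ and $\Im M_{1,1}\succ0$, such that $M(z)$ solves (B.1) with $\Theta=z\Lambda$. It has the form*

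$$
M(z)=\operatorname{diag}\big(0,(\mathbb EQ)^{-1}\big)+\int_{\mathbb R}\frac{\Omega(\mathrm dx)}{x-z},
$$

*where $\Omega$ is a compactly supported positive semidefinite matrix measure with*

$$
\Omega(\mathbb R)=\begin{bmatrix}I&-\mathbb EB^\top(\mathbb EQ)^{-1}\\-(\mathbb EQ)^{-1}\mathbb EB&(\mathbb EQ)^{-1}\mathbb E[BB^\top](\mathbb EQ)^{-1}\end{bmatrix}.
$$

*Proof.* Suppose that $M$ solves (B.1) with $\Theta=z\Lambda+i\tau I$, where $\tau\ge0$ and $\Im M\succeq0$. Then

$$
\Im M=M\big(\Im\Theta+\mathcal S(\Im M)\big)M^*\succeq(\Im z)\,M\Lambda M^*.
$$

Taking upper-left blocks shows that $Y=M_{1,1}$ satisfies $\|Y\|\le1/\Im z$.

Put $T=\mathbb EL-\mathcal S(M)-i\tau I$. The blocks $T_{1,2},T_{2,1},T_{2,2}$ are affine functions of $(Y,\tau)$, and $T_{2,2}$ is invertible near $(0,0)$. There, block inversion gives

$$
M=\mathcal E(Y,\tau):=\begin{bmatrix}0&0\\0&T_{2,2}^{-1}\end{bmatrix}+\begin{bmatrix}I\\-T_{2,2}^{-1}T_{2,1}\end{bmatrix}Y\begin{bmatrix}I&-T_{1,2}T_{2,2}^{-1}\end{bmatrix}
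$$

and $(\Gamma(Y,\tau)-zI)Y=I$. Here $\Gamma=T_{1,1}-T_{1,2}T_{2,2}^{-1}T_{2,1}$, with $\mathcal E(Y,\tau)$ substituted for $M$ in $T_{1,1}$.

In the variable $\zeta=1/z$, the last equation reads $Y=\zeta(\Gamma(Y,\tau)Y-I)$. By the holomorphic implicit function theorem, for $(\zeta,\tau)$ near $(0,0)$ it has a unique small solution $Y(\zeta,\tau)=-\zeta I+O(\zeta^2)$. Let $N(\zeta,\tau)=\mathcal E(Y(\zeta,\tau),\tau)$. For $\Im z$ large and $\tau$ small, every solution with $\Im M\succeq0$ thus equals $N(1/z,\tau)$. Uniqueness follows from the identity theorem.

For existence, note that the functions $z\mapsto\mathbf M(z\Lambda+i\tau I)$ converge to $N(1/z,0)$ as $\tau\downarrow0$ when $\Im z$ is large. They have positive imaginary part and are bounded at one point. They are therefore locally bounded, by the Schwarz–Pick lemma applied to their quadratic forms. By Vitali's theorem, they converge on all of $\mathbb H$ to a holomorphic solution $M$ with $\Im M\succeq0$.

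Since $\mathcal S$ commutes with adjoints, local uniqueness gives $N(\bar\zeta,0)=N(\zeta,0)^*$. So $M$ extends holomorphically to a neighborhood of $\infty$ and is Hermitian at its real points. By the Nevanlinna representation [3, Theorem 5.4],

$$
M(z)=H_0+H_1z+\int\Big(\frac1{x-z}-\frac x{1+x^2}\Big)\Omega(\mathrm dx),
$$

where $\Omega$ is positive semidefinite and is recovered from $\Im M$ by Stieltjes inversion. It follows that $\Omega$ has compact support, that $H_1=0$, and that

$$
M(z)=N(0,0)+\int\frac{\Omega(\mathrm dx)}{x-z},\qquad\Omega(\mathbb R)=-\partial_\zeta N(0,0).
$$

To evaluate these two matrices, substitute into $\mathcal E$ the expansions $Y=-\zeta I+O(\zeta^2)$ and

$$
T_{2,2}=\mathbb EQ+\zeta\,\mathbb E[(B-\mathbb EB)(B-\mathbb EB)^\top]+O(\zeta^2).
$$

This gives the stated formulas. Finally, $\Omega_{1,1}(\mathbb R)=I$ implies $\Im M_{1,1}\succ0$. $\square$

### B.2. Global Law for Pseudo-resolvents

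Fix $z\in\mathbb H$ and suppose that $L$ is a function of a standard Gaussian vector $g$. Write $G_\tau=(L-z\Lambda-i\tau I)^{-1}$ and

$$
\begin{aligned}
\tilde{\mathcal S}(M)&=\mathbb E[(L-\mathbb EL)M(L-\mathbb EL)]-\mathcal S(M),\\
\Delta_\tau&=\mathbb E[(L-\mathbb EL)G_\tau]+\mathbb E[(\mathcal S+\tilde{\mathcal S})(G_\tau)\,G_\tau].
\end{aligned}
$$

**Theorem B.2.** *Assume the following as $\ell\to\infty$.*

1. *The quantities $\|\mathcal S\|$, $\|\mathbb EL\|$ and $\mathbb E\|G_0\|^2$ are bounded.*
2. *Along some sequence $\tau\downarrow0$, we have $\limsup_\ell\|\mathbf M(z\Lambda+i\tau I)-M(z)\|\to0$.*
3. *We have $\|\tilde{\mathcal S}\|\to0$. For each small $\tau>0$, we have $\|\Delta_\tau\|\to0$, and $g\mapsto\mathcal S(G_\tau)$ is $o(\ell^{-1/2})$-Lipschitz for the spectral norm.*
4. *The map $g\mapsto G_0$ is $O(\ell^{-r})$-Lipschitz for some $r>0$.*

*Then $\operatorname{tr}U(G_0-M(z))\to0$ almost surely, for every deterministic sequence $U$ of nuclear norm at most $1$.*

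*Proof.* We absorb the error into the spectral parameter, a device due to Haagerup and Thorbjørnsen [4] (see also [6, Remark 2.2]). Fix a small $\tau>0$, and put $\Theta=z\Lambda+i\tau I$ and $F=\mathbb EG_\tau$. Then $\|G_\tau\|\le1/\tau$ and $\Im F\succ0$. Taking expectations in $(L-\Theta)G_\tau=I$ gives $(\mathbb EL-\mathcal S(F)-\Theta)F=I+D$, where

$$
D=\mathbb E[\mathcal S(G_\tau-F)G_\tau]+\mathbb E[\tilde{\mathcal S}(G_\tau)G_\tau]-\Delta_\tau .
$$

By assumption 3 and Lemma A.1, $\|D\|\to0$. By assumption 1, $F^{-1}=(I+D)^{-1}(\mathbb EL-\mathcal S(F)-\Theta)$ is bounded, so $H=DF^{-1}$ tends to zero in norm.

The matrix $F$ solves (B.1) exactly with parameter $\Theta+H$. By uniqueness, $F=\mathbf M(\Theta+H)$ for large $\ell$. The function $s\mapsto\mathbf M(\Theta+sH)$ is holomorphic and bounded by $2/\tau$ on the disk $|s|\,\|H\|<\tau/2$. The Schwarz lemma then gives

$$
\|F-\mathbf M(\Theta)\|\le8\|H\|/\tau^2\to0 .
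$$

Since $\Im(L-z\Lambda)\preceq0$, we have $\|(L-\Theta)v\|\ge\|(L-z\Lambda)v\|$ for all $v$. Hence $\|G_\tau\|\le\|G_0\|$, and the resolvent identity gives $\|G_\tau-G_0\|\le\tau\|G_0\|^2$. Let $\ell\to\infty$, and then let $\tau\downarrow0$ along the sequence in assumption 2. We obtain $\|\mathbb EG_0-M(z)\|\to0$.

Finally, $\|U\|_F\le1$. Assumption 4, inequality (4.1) and the Borel–Cantelli lemma show that $\operatorname{tr}U(G_0-\mathbb EG_0)\to0$ almost surely. $\square$
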